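\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,top=2cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\db}{\overline\partial_b}
\newcommand{\dph}{\overline\partial_\phi}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\Lcl}[1]{L^{#1}_{\rm cl}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\supp}{supp}

\title{Functional calculus for Toeplitz operators on CR manifolds with degenerate Levi form}
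\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact CR manifold with arbitrary Levi form, we show that smooth functions of a Toeplitz operator of order zero have a complete asymptotic expansion wherever a subelliptic estimate holds. Each term gains as many derivatives as the estimate does. At non-degenerate points the expansion sums to a complex Fourier integral operator of Szeg\H{o} type. For embedded pseudoconvex manifolds we prove the converse, with the same exponent. In particular, on the boundary of a pseudoconvex domain the expansion holds exactly at the points of finite type.
\end{abstract}
\tableofcontents

\section{Introduction}

Toeplitz operators on a CR manifold are the compressions of pseudodifferential operators to the kernel of the Kohn Laplacian. Since the work of Boutet de Monvel and Guillemin \cite{BG} they have been a basic tool in spectral theory and quantization. Galasso and Hsiao \cite[Theorem 1.1]{GH} proved that a smooth function of a self-adjoint Toeplitz operator of order zero is a complex Fourier integral operator of Szeg\H{o} type. They assume that the Levi form is everywhere non-degenerate and that the Kohn Laplacian has closed range. Here we extend their theorem to degenerate Levi forms and, by using lower energy forms, to manifolds without closed range. On embedded pseudoconvex manifolds we find the exact condition under which the calculus exists.

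We briefly describe the closest work. The proof in \cite{GH} builds a parametrix of the resolvent from the Szeg\H{o} kernel expansions of \cite{BS,H}. This method was carried over to elliptic Toeplitz operators of order one by Herrmann, Hsiao, Marinescu and Shen \cite{HHMS}, and to lower energy forms by Shen \cite{Sh}. Both papers require a non-degenerate Levi form. For the Szeg\H{o} kernel itself, Hsiao and Marinescu \cite{HM} treated the non-degenerate part of an arbitrary CR manifold, and Hsiao and Savale \cite{HS} gave a pointwise parametrix at points of finite type in dimension three. No such parametrix is known at a general point of finite type, so we work with commutators instead. Catlin and D'Angelo \cite{CD} deduced compactness of commutators with the Bergman projection from compactness of the $\ol\partial$-Neumann operator. D'Angelo asked about the converse, which \c{C}elik and \c{S}ahuto\u{g}lu \cite{CS} proved for forms of positive degree. Theorem~\ref{t3} answers a local, subelliptic version of this question for the Szeg\H{o} projection on functions.

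The notation used in the statements is collected in Section~\ref{s2}.

\subsection{Main results: Functional calculus for Toeplitz operators}

Let $X$ be a compact orientable CR manifold of dimension $2n+1$, $n\geq1$. Fix $0\le q\le n$ and $\mu\geq0$, and let $S=1_{[0,\mu]}(\Box^q_b)$.

\begin{ass}\label{ass}
Either $\mu>0$, or $\mu=0$ and $\Box^q_b$ has closed range.
\end{ass}

In the second case $S$ is the Szeg\H{o} projection. In the first it is the Szeg\H{o} projection on lower energy forms of \cite{HM}, and nothing is assumed about $X$. Let $P\in\Lcl0$ be a self-adjoint operator on $(0,q)$ forms with scalar principal symbol $\sigma^0_P$, and put $T_P=SPS$. For $\tau\in\cC^\infty(\mathbb R)$ we have $\tau(T_P)=\tau(T_P)S+\tau(0)(I-S)$, so it is enough to describe $\tau(T_P)S$.

\begin{defn}\label{d1}
Let $0<\eps\le\frac12$. We say that $(E^r_\eps)$ holds at $\rho\in T^*X\setminus0$ if some $A\in\Lcl0$ with scalar principal symbol, elliptic at $\rho$, satisfies
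\[
\norm{Av}_\eps\le C\big(\norm{\db v}+\norm{\db^*v}+\norm v\big),\qquad v\in\Omega^{0,r}(X).
\]
This is automatic for $r=-1$ and $r=n+1$. Let $X^q_\eps$ be the open set of points $x$ such that, at each of the two covectors $\pm\omega_0(x)$, either $(E^q_\eps)$ holds or both $(E^{q-1}_\eps)$ and $(E^{q+1}_\eps)$ hold.
\end{defn}

If the Levi form at $x$ is non-degenerate of signature $(n_-,n_+)$, then $(E^r_{1/2})$ holds at $\mp\omega_0(x)$ for all $r\ne n_\mp$ (see \cite{H}). Hence $x\in X^q_{1/2}$ for every $q$. On a pseudoconvex manifold of dimension three, embeddable or not, points of type $m$ lie in $X^q_{1/m}$ \cite{K85,RS}. On the boundary of a pseudoconvex domain in $\mathbb C^{n+1}$, every point of finite type lies in some $X^0_\eps$ (see Section~\ref{s44}).

For an open set $U\subset X$ and $k\geq0$, we write $\cB_k(U)$ for the $L^2$ bounded operators that, together with their adjoints, gain $k$ derivatives locally in $U$ (Definition~\ref{d2}). Their kernels are smooth off the diagonal in $U\times U$, and of class $\cC^M$ on $U\times U$ if $k>2M+2n+1$. Put
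\begin{equation}\label{Aj}
A_j=\sum_{l=0}^j\binom jl(-P)^{j-l}\,T_P^l\,S,\qquad j=0,1,\ldots.
\end{equation}

\begin{thm}\label{t1}
Under Assumption~\ref{ass}, let $U\subset X^q_\eps$ be open and let $\tau\in\cC^\infty(\mathbb R)$. Then $A_j\in\cB_{j\eps}(U)$ for every $j$, and
\begin{equation}\label{exp}
\tau(T_P)S-\sum_{j<N}\frac1{j!}\,\tau^{(j)}(P)A_j\in\cB_{N\eps}(U)\qquad\text{for every }N\geq0.
\end{equation}
Moreover,
\begin{equation}\label{lead}
\tau(T_P)S-T_{\tau(P)}\in\cB_{2\eps}(U).
\end{equation}
\end{thm}

The $\tau^{(j)}(P)$ are classical pseudodifferential operators, so \eqref{exp} expresses the whole singularity of $\tau(T_P)$ through the Szeg\H{o} kernel. When $P$ is multiplication by a real function $f$, it reads
\[
(\tau(T_f)S)(x,y)\sim\sum_{j\geq0}\frac{\tau^{(j)}(f(x))}{j!}\,\big((T_f-f(x))^jS\big)(x,y).
\]
At non-degenerate points the series can be summed in the class $\Psi_n$ of complex Fourier integral operators of Szeg\H{o} type (see Section~\ref{s34}).

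\begin{thm}\label{t2}
Under Assumption~\ref{ass}, let $D\subset X$ be a coordinate patch on which the Levi form is non-degenerate of signature $(n_-,n_+)$, with $q=n_-$. Then $\tau(T_P)S\in\Psi_n(D)$ for every $\tau\in\cC^\infty(\mathbb R)$, and
\[
\sigma^0_{\tau(T_P)S,\mp}(x,x)=\tfrac12\pi^{-n-1}|\det\mathcal L_x|\;\tau\big(\sigma^0_P(x,\mp\omega_0(x))\big)\,\pi_{x,n_\mp},\qquad x\in D,
\]
where the lower sign occurs only if $q=n_+$.
\end{thm}

Theorem 1.1 of \cite{GH} is the case where the Levi form is non-degenerate on all of $X$, $\mu=0$ and $0\notin\supp\tau$. Remark~\ref{borel} extends both theorems to spectral projections.

\subsection{Main results: Necessity of subelliptic estimates}

Suppose now that $X$ is pseudoconvex ($\mathcal L\geq0$) and that $F:X\to\mathbb C^d$ is a CR embedding. Then $\Box^0_b$ has closed range \cite{Ba,Ni}, and we take $q=0$, $\mu=0$. Let $f_1,\ldots,f_{2d}$ be the real and imaginary parts of the components of $F$.

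\begin{thm}\label{t3}
In this situation, let $x_0\in X$ and $0<\eps\le\frac12$. The following are equivalent.
\begin{itemize}
\item[(i)] $(E^1_\eps)$ holds at $-\omega_0(x_0)$.
\item[(ii)] $x_0\in X^0_\eps$.
\item[(iii)] \eqref{exp} holds on a neighborhood $U$ of $x_0$, for all $P$ and $\tau$.
\item[(iv)] \eqref{lead} holds on a neighborhood $U$ of $x_0$, for all $P$ and $\tau$.
\item[(v)] For some cut-off $\chi$ equal to $1$ near $x_0$, the operators $\chi(T_{f_l^2}-T_{f_l}^2)\chi$, $1\le l\le 2d$, are bounded from $H^{-\eps}$ to $H^\eps$.
\end{itemize}
\end{thm}

Thus neither the set $X^0_\eps$ nor the exponent in Theorem~\ref{t1} can be improved.

\begin{cor}\label{cor}
Let $X$ be the boundary of a smooth bounded pseudoconvex domain in $\mathbb C^{n+1}$. The expansion \eqref{exp} holds near $x_0$ for all $P$ and $\tau$ if and only if the $\ol\partial$-Neumann problem on $(0,1)$ forms satisfies a subelliptic estimate of order $\eps$ at $x_0$. In particular, it holds for some $\eps>0$ exactly when $x_0$ has finite D'Angelo type, and for $\eps=\frac12$ exactly when $x_0$ is strictly pseudoconvex.
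\end{cor}

We prove the converse only in the setting of Theorem~\ref{t3}, and we do not claim an oscillatory integral representation at degenerate points.

\section{Preliminaries}\label{s2}

\subsection{Standard notations}

We write $\norm\cdot_s$ for Sobolev norms, and $\norm\cdot$ and $(\cdot|\cdot)$ for the $L^2$ norm and product. The notation $\chi\prec\chi'$ means that $\chi'=1$ near $\supp\chi$. The space $\Lcl m$ consists of the classical pseudodifferential operators of order $m$ on $\bigoplus_rT^{*0,r}X$ or on one summand. We call an operator \emph{scalar} if its principal symbol is scalar and it preserves degrees. Fix a positive scalar $\Lambda\in\Lcl1$ with principal symbol $|\xi|$.

If $P\in\Lcl0$ is scalar and self-adjoint and $\tau$ is smooth, then $\tau(P)\in\Lcl0$ has principal symbol $\tau(\sigma^0_P)$ and microsupport in $(\sigma^0_P)^{-1}(\supp\tau)$. This is standard; see \cite{W}, or the method of \cite[Chapter 8]{DS}.

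\begin{defn}\label{d2}
An $L^2$ bounded operator $A$ belongs to $\cB_k=\cB_k(U)$ if, for all $s\geq0$ and all $\chi\prec\chi'$ in $\cC^\infty_c(U)$,
\begin{equation}\label{Bk}
\norm{\chi Au}_{s+k}+\norm{\chi A^*u}_{s+k}\le C\big(\norm{\chi'u}_s+\norm u\big)
\end{equation}
whenever the right side is finite. Put $\cB_\infty=\bigcap_k\cB_k$. A family $A(t)$, $t\in\mathbb R$, is \emph{tempered in $\cB_k$} if $\norm{A(t)}$ and each constant in \eqref{Bk} grow at most polynomially in $t$.
\end{defn}

Clearly $\cB_k\cB_l\subset\cB_{k+l}$, also for tempered families, and $\Lcl{-k}\subset\cB_k$. If $A\in\cB_k$, duality and interpolation show that $\chi A\chi:H^s\to H^{s+k}$ for all real $s$. This gives the regularity of the kernel stated in the introduction. For $A\in\cB_0$ and $\chi\prec\chi'$, the operator $\chi A(1-\chi')$ maps $L^2$ to $\cC^\infty$. By duality and interpolation, $A$ is smoothing off the diagonal in $U\times U$, and
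\begin{equation}\label{loc}
\chi A(1-\chi')A'\chi\ \text{ is smoothing for }A,A'\in\cB_0.
\end{equation}

\subsection{CR manifolds}

We use the sign conventions of \cite{GH}. Let $\omega_0$ be a nowhere vanishing real one form annihilating $T^{1,0}X\oplus T^{0,1}X$. The Levi form is $\mathcal L(Z,\ol W)=\frac1{2i}\omega_0([Z,\ol W])$. Fix a real vector field $R$ with $\omega_0(R)=-1$. Fix a Hermitian metric, real on real vectors, for which $T^{1,0}X$, $T^{0,1}X$ and $R$ are orthogonal and $|R|=1$.

The Kohn Laplacian $\Box_b=\db\db^*+\db^*\db$ is elliptic outside $\Sigma=\Sigma^-\cup\Sigma^+$, where $\Sigma^\mp=\{\mp t\omega_0(x);\,x\in X,\ t>0\}$. So every $(E^r_\eps)$ holds off $\Sigma$. By Friedrichs' lemma, the minimal and maximal closed extensions of a first order operator on $X$ agree. We use this without comment to extend estimates from smooth forms to $L^2$ forms for which the right side is finite.

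\section{Functional calculus for Toeplitz operators}

If $\mu=0$ and $\Box^q_b$ has closed range, then $S$ is unchanged when $\mu$ is replaced by a small positive number. We therefore assume $\mu>0$ in this section. We fix an open set $U\subset X^q_\eps$.

\subsection{Microlocal regularity}

The next lemma is a microlocal form of the energy argument of Kohn and Nirenberg \cite{KN}. Write $\cD=\db+\db^*$.

\begin{lem}\label{reg}
Let $v$ be a distributional $(0,r)$ form and let $\rho\in T^*X\setminus0$.
\begin{itemize}
\item[(i)] Suppose that $(E^r_\eps)$ holds at $\rho$, and that $\Box_bv=\cD w+g$ with $w\in H^s$ and $g\in H^{s-\eps}$ at $\rho$. Then $\cD v\in H^s$ and $v\in H^{s+\eps}$ at $\rho$.
\item[(ii)] If $\cD v$ and $\Box_bv$ are in $H^s$ at $\rho$, then so are $\db^*\db v$ and $\db\db^*v$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B_0\in\Lcl t$ be scalar, self-adjoint and elliptic at $\rho$, with small microsupport. Put $B=e^{-\eta\Lambda^2}B_0e^{-\eta\Lambda^2}$. All constants below are uniform as $\eta\to0$.

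Let $L$ be a first order differential operator, let $\beta,w\in H^t$ at $\rho$, and put $a=w-L\beta$. We claim that
\begin{equation}\label{star}
\norm{Ba}^2\le2|(BL^*a|B\beta)|+C.
\end{equation}
Indeed, $\norm{Ba}^2=(Ba|Bw)-(L^*B^2a|\beta)$. With $K=[L^*,B]$ we have $L^*B^2=B^2L^*+2KB+[B,K]$. Here $K$ has order $t$, $[B,K]$ has order $2t-1$, and $a\in H^{t-1}$ at $\rho$. So $\norm{Ba}^2\le|(BL^*a|B\beta)|+C(1+\norm{Ba})$, which gives \eqref{star}.

For (ii), take $t=s$, $L=\db$, $\beta=\db^*v$ and $w=\Box_bv$. Then $a=\db^*\db v$ and $L^*a=0$, so $Ba$ is bounded in $L^2$.

For (i), suppose that $v\in H^t$ at $\rho$, with $t\le s$. Take $L=\cD$ and $\beta=v$, so that $L^*a=-g$. By $(E^r_\eps)$,
\[
\norm{Bv}_\eps\le C(\norm{\cD Bv}+1)\le C(\norm{Ba}+1).
\]
Then \eqref{star} gives $\norm{Ba}^2\le2\norm{Bg}_{-\eps}\norm{Bv}_\eps+C\le C(\norm{Ba}+1)$. Hence $\cD v\in H^t$ and $v\in H^{t+\eps}$ at $\rho$. Start from $t=s-k\eps$ with $k$ large, and iterate.
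\end{proof}

Let $\mathbf S=1_{[0,\mu]}(\Box_b)$ and $\mathbf N=\Box_b^{-1}(I-\mathbf S)$, acting in all degrees. For $r\in\{q-1,q\}$, let $\cD_r$ equal $\db$ in degree $r$, $\db^*$ in degree $r+1$, and $0$ in the other degrees. This operator is self-adjoint, commutes with $\mathbf S$ and $\mathbf N$, and satisfies $\cD_r\Box_b=\cD_r^3$. Define bounded self-adjoint operators
\[
W_r=\cD_r\mathbf S,\qquad G_r=\cD_r\mathbf N,\qquad\Pi_r=I-\cD_r^2\mathbf N,
\]
and put $\cD_r'=\cD_r-W_r$. All these operators commute, and
\begin{equation}\label{hodge}
\cD'_rG_r=I-\Pi_r,\qquad\cD_r'\Pi_r=0,\qquad G_r\Pi_r=0.
\end{equation}
Also $S=\Pi_{q-1}\Pi_q$ in degree $q$.

\begin{lem}\label{ops}
We have $W_r\in\cB_\infty$, $G_r\in\cB_\eps$ and $\Pi_r\in\cB_0$.
\end{lem}

\begin{proof}
Fix a covector $\rho$ over $U$. By Definition~\ref{d1}, the subelliptic estimate holds at $\rho$ in one of the degrees $r$, $r+1$. Call this degree good.

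The range of $\mathbf S$ is invariant under $\Box_b$. If all its elements of good degree are in $H^t$ at $\rho$, Lemma~\ref{reg}(i) shows that they are in $H^{t+2\eps}$ there. Hence they are smooth at $\rho$. Since $\cD_r$ interchanges the two degrees and commutes with $\mathbf S$, the form $W_ru$ is smooth at $\rho$ for every $u\in L^2$.

Now let $u\in L^2$ be in $H^s$ at $\rho$. If $u$ has the good degree, then $v=\mathbf Nu$ satisfies $\Box_bv=u-\mathbf Su\in H^s$ at $\rho$. Lemma~\ref{reg}(i) gives $\cD v\in H^{s+\eps}$, so $G_ru\in H^{s+\eps}$. Part (ii) then gives $(I-\Pi_r)u\in H^s$.

If $u$ has the other degree, then $v=G_ru$ has the good degree and $\Box_bv=\cD_ru-W_ru$. Here $\cD_ru$ is the component of $\cD u$ of good degree. The other component of $\cD u$ causes no difficulty: the proof of Lemma~\ref{reg}(i) applies verbatim with $L$ the restriction of $\cD$ to the good degree, for which $L^*L=\Box_b$ and $L^*u=\cD_ru$. We obtain $G_ru\in H^{s+\eps}$ and $(I-\Pi_r)u=\cD_rv\in H^s$ at $\rho$.

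In the remaining degrees $W_r$, $G_r$ and $I-\Pi_r$ vanish. The estimates \eqref{Bk} follow from the closed graph theorem.
\end{proof}

\subsection{Commutators with the Szeg\H{o} projection}

Consider products whose factors are among the $\Pi_r$, the $G_r$ and the elements of $\Lcl0$. Let $\cA_j$ be the linear span of $\cB_\infty$ and of those products in which at least $j$ factors are equal to some $G_r$ or belong to $\Lcl{-1}$. Then $\cA_i\cA_j\subset\cA_{i+j}$ and $S\in\cA_0$. By Lemma~\ref{ops}, $\cA_j\subset\cB_{j\eps}$.

\begin{lem}\label{comm}
If $Q\in\Lcl0$ is scalar, then $[Q,\cA_j]\subset\cA_{j+1}$.
\end{lem}

\begin{proof}
We drop the index $r$. Since $Q$ is scalar, it preserves the domain of $\cD_r$, and $K=[Q,\cD']$ belongs to $\Lcl0+\cB_\infty$. By \eqref{hodge},
\[
GK\Pi=-(I-\Pi)Q\Pi,\qquad\Pi KG=\Pi Q(I-\Pi),\qquad GKG=GQ(I-\Pi)-(I-\Pi)QG.
\]
These identities give the usual variation formulas for a projection and a partial inverse:
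\[
[Q,\Pi]=-GK\Pi-\Pi KG\in\cA_1,\qquad[Q,G]=-GKG+G^2K\Pi+\Pi KG^2\in\cA_2.
\]
Moreover $[Q,\Lcl0]\subset\Lcl{-1}$ and $[Q,\Lcl{-1}]\subset\Lcl{-2}\subset\cA_2$, and $\cB_\infty$ is an ideal in $\cB_0$. The Leibniz rule finishes the proof.
\end{proof}

\subsection{The asymptotic expansion}

\begin{proof}[Proof of Theorem~\ref{t1}]
Extend $P$ to all degrees as a self-adjoint scalar operator, and write $T=T_P$. From \eqref{Aj},
\[
A_0=S,\qquad A_j=A_jS,\qquad A_{j+1}=A_jT-PA_j=[A_j,P]S.
\]
Lemma~\ref{comm} gives $A_j\in\cA_j\subset\cB_{j\eps}$.

The family $e^{itP}$ is tempered in $\cB_0$. To see this, put $B=e^{-\eta\Lambda^2}\Lambda^s\chi$ and write
\[
Be^{itP}=e^{itP}B+i\int_0^te^{i(t-t')P}[B,P]e^{it'P}dt'.
\]
The commutator has order $s-1$ uniformly in $\eta$, and its microsupport lies over $\supp\chi$. So \eqref{Bk} follows, with polynomial constants, by induction on $\lceil s\rceil$.

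The $j$-th derivative of $e^{-itP}Se^{itT}$ is $i^je^{-itP}A_je^{itT}$. For $N\geq1$, Taylor's formula gives
\begin{equation}\label{taylor}
Se^{itT}=\sum_{j<N}\frac{(it)^j}{j!}e^{itP}A_j+\frac{(it)^N}{(N-1)!}\int_0^1(1-\theta)^{N-1}e^{i(1-\theta)tP}A_NSe^{i\theta tT}d\theta.
\end{equation}
We use this formula twice. First, $e^{i\theta tT}$ is unitary, so the last term maps $L^2$ to $H^{N\eps}_{\rm loc}(U)$ with polynomial bounds. Given $s$, we choose $N\eps\geq s$ and obtain the estimate \eqref{Bk} for $Se^{itT}$ with $k=0$. The adjoint of this operator is $Se^{-itT}$, so $Se^{itT}$ is tempered in $\cB_0$. Second, it now follows that the last term of \eqref{taylor} is tempered in $\cB_{N\eps}$.

Since $P$ and $T$ are bounded, we may assume that $\tau$ has compact support. Integrating \eqref{taylor} against the Schwartz function $\hat\tau(t)/2\pi$ yields \eqref{exp}.

Finally, $SA_1=0$, so $S\tau'(P)A_1=[S,\tau'(P)]A_1\in\cA_2$. Multiplying \eqref{exp} with $N=2$ on the left by $S$ gives \eqref{lead}.
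\end{proof}

\begin{rem}\label{borel}
Let $Z$ be the closure of $\{\sigma^0_P(x,\pm\omega_0(x));\,x\in U\}$, and let $\tau$ be a bounded Borel function vanishing near $Z$. Then $\tau(T_P)S\in\cB_\infty$. Indeed, choose a smooth $\psi$ vanishing near $Z$, with $\psi\tau=\tau$. Forms in the range of $A_j$ have wave front set in $\Sigma$, so \eqref{exp} shows that $\psi(T_P)S$ maps $L^2$ to $\cC^\infty(U)$. Now use $\tau(T_P)S=\psi(T_P)S\tau(T_P)$, and the same identity for $\ol\tau$.

Hence a bounded Borel function that is smooth near $Z$ may be replaced, modulo $\cB_\infty$, by a smooth function that agrees with it near $Z$. In particular, Theorems~\ref{t1} and \ref{t2} describe the spectral projection of any interval whose end points are not in $Z$.
\end{rem}

\subsection{Fourier integral operators of Szeg\H{o} type}\label{s34}

Let $D$ be as in Theorem~\ref{t2}. We recall the following from \cite[Theorem 4.1]{HM} and \cite{H}. There are phases $\varphi_\mp\in\cC^\infty(D\times D)$, vanishing exactly on the diagonal, with ${\rm Im}\,\varphi_\mp\geq0$ and $d_x\varphi_\mp(x,x)=\mp\omega_0(x)$. Near each point they may be chosen so that, in suitable coordinates $x=(x',x_{2n+1})$,
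\begin{equation}\label{phase}
\partial_{x_{2n+1}}\varphi_\mp\neq0,\qquad{\rm Im}\,\varphi_\mp(x,y)\geq c|x'-y'|^2.
\end{equation}
As in \cite{GH}, $\Psi_n(D)$ denotes the operators whose kernel on $D\times D$ is, up to a smooth function,
\[
\sum_\mp\int_0^\infty e^{it\varphi_\mp(x,y)}a_\mp(x,y,t)\,dt,\qquad a_\mp\sim\sum_{l\geq0}a^l_\mp(x,y)t^{n-l},
\]
with $a_+=0$ if $q\ne n_+$. For such an operator $H$ we put $\sigma^0_{H,\mp}=a^0_\mp$. Then $S\in\Psi_n(D)$, and $\sigma^0_{S,\mp}(x,x)=\gamma(x)\pi_{x,n_\mp}$ with $\gamma(x)=\frac12\pi^{-n-1}|\det\mathcal L_x|$. Here $\pi_{x,n_\mp}$ is the orthogonal projection onto the line spanned by the wedge product of the negative, respectively positive, eigencovectors of $\mathcal L_x$.

We also use the composition rules given by complex stationary phase (\cite{MS}; see \cite[Section 3]{GH1}). Properly supported elements of $\Psi_n(D)$ form an algebra, on which each $\gamma(x)^{-1}\sigma^0_{H,\mp}(x,x)$ is multiplicative. Composition with $Q\in\Lcl0$ preserves $\Psi_n(D)$ and multiplies this coefficient by $\sigma^0_Q(x,\mp\omega_0(x))$.

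\begin{lem}\label{sum}
Let $H_j\in\Psi_n(D)$, $j\geq0$. Let $H$ be an operator such that, for every $M$, the kernel of $H-\sum_{j<J}H_j$ is $\cC^M$ on $D\times D$ for all large $J$. Then $H\in\Psi_n(D)$, and $\sigma^0_{H,\mp}(x,x)=\sum_j\sigma^0_{H_j,\mp}(x,x)$, where the sum is locally finite.
\end{lem}

\begin{proof}
The kernel of $H$ is smooth off the diagonal, so we may work in a small box where \eqref{phase} holds. There $|\varphi_\mp|\geq c|x-y|^2$, so a function flat on the diagonal is a smooth multiple of $\varphi_\mp$. By formal division and Borel's lemma, every smooth function of $(x,y)$ is therefore a multiple of $\varphi_\mp$ plus a function of $(x',y)$. Integrating by parts in $t$, we may take all amplitudes independent of $x_{2n+1}$ and zero for $t\le1$. This does not change the leading coefficients on the diagonal.

Define the \emph{weight} of a pair of such amplitudes as the least value of $2l+|\alpha|$ for which some $\partial^\alpha_{x'}a^l_\mp(y',y)$ is not identically zero. If the weight is at least $m$, then locally
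\begin{equation}\label{wt}
|a_\mp|\le Ct^n(|x'-y'|+t^{-1/2})^m,
\end{equation}
and each derivative in $x$ or $y$ lowers the weight by at most one. By \eqref{phase}, the kernel is then $\cC^M$ as soon as $m>2(M+n+1)$.

Conversely, we claim that the weight $m$ exceeds $2M$ if the kernel $K$ is $\cC^M$. Suppose that $m\le2M$ and that the weight is attained at $y$. For $\zeta\in\mathbb R^{2n}\setminus0$ and $s\in\mathbb R$, put $x=y+(h\zeta,\,h\ell(\zeta)+h^2s)$, where $(\zeta,\ell(\zeta))\in\ker\omega_0(y)$. As $h\to0$ we have $h^{-2}\varphi_\mp\to\mp bs+Q_\mp(\zeta)$, with $b\ne0$ real and ${\rm Im}\,Q_\mp(\zeta)>0$. Substitute $t/h^2$ for $t$. By \eqref{wt} and dominated convergence,
\[
h^{2(M+n+1)-m}\,\partial^M_{x_{2n+1}}K(x,y)\longrightarrow\sum_\mp\int_0^\infty e^{it(\mp bs+Q_\mp(\zeta))}(\mp ibt)^Mp_\mp(\zeta,t)\,dt,
\]
where $p_\mp=\sum_{2l+|\alpha|=m}\partial_{x'}^\alpha a^l_\mp(y',y)\zeta^\alpha t^{n-l}/\alpha!$. The left side tends to $0$. The two integrals are Fourier transforms, in $s$, of functions supported on opposite half-lines. Hence $p_-=p_+=0$, a contradiction.

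It follows that the weight of $H_j$ tends to infinity with $j$. So for each $l$ the Taylor series along $x'=y'$ of the $l$-th coefficients can be summed over $j$. By Borel's lemma there is $\tilde H\in\Psi_n$ such that the weight of $\tilde H-\sum_{j<J}H_j$ tends to infinity with $J$. Then $H-\tilde H$ is smoothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Theorem~\ref{t1} applies with $U=D$ and $\eps=\frac12$. By \eqref{loc}, products of $S$ and pseudodifferential operators can be computed locally. Hence $H_j=\tau^{(j)}(P)A_j/j!$ belongs to $\Psi_n(D)$. With $p=\sigma^0_P(x,\mp\omega_0(x))$, its leading coefficient at $(x,x)$ is
\[
\frac{\tau^{(j)}(p)}{j!}\sum_{l=0}^j\binom jl(-p)^{j-l}p^l\,\gamma(x)\pi_{x,n_\mp},
\]
which vanishes for $j\geq1$. Apply Lemma~\ref{sum} to \eqref{exp}.
\end{proof}

\section{Necessity of subelliptic estimates}

We now work in the setting of Theorem~\ref{t3}. Sections~\ref{s42} and \ref{s43} prepare the implication (v)$\Rightarrow$(i). We first obtain an estimate with no rate, and then improve it by an induction on scales that continues as long as (v) allows.

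Take coordinates centered at $x_0$ in which the volume form is Lebesgue measure. Let $\BB_r$ be the coordinate ball of radius $r$, and let $r_0>0$ be small. Take an orthonormal frame $L_1,\ldots,L_n$ of $T^{1,0}X$ near $x_0$, and let $e_j$ be dual to $\ol L_j$. We identify a form $v=\sum v_je_j$ supported in the chart with its components, and define its Sobolev norms by the Fourier transform.

\subsection{Weighted estimates}

Fix a scalar $\Gamma\in\Lcl{1/2}$ that is elliptic where $\xi(R)\le|\xi|/2$ and whose microsupport misses $\Sigma^-$. For a real smooth function $\phi$, put $\dph=e^{-\phi}\db e^\phi$. For $(0,1)$ forms put
\[
\cE_\phi(v)=\norm{\dph v}^2+\norm{\dph^*v}^2+\norm{\Gamma v}^2+\norm v^2,\qquad\cE=\cE_0.
\]
By ellipticity, $\cE(v)$ controls the $H^{1/2}$ norm of $v$ microlocally away from $\Sigma^-$. Write
\[
[L_j,\ol L_k]=-ic_{jk}R+\sum_l\big(a^l_{jk}L_l+b^l_{jk}\ol L_l\big),\qquad c_{jk}=2\mathcal L(L_j,\ol L_k),
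\]
and set
\[
\phi_{jk}=\Big(L_j\ol L_k+\ol L_kL_j+\sum_l\big(a^l_{jk}L_l-b^l_{jk}\ol L_l\big)\Big)\phi.
\]
Let $c(v,v')=\sum(c_{jk}v_j|v'_k)$, a nonnegative Hermitian form. The next lemma is a version of the Kohn--Morrey--H\"ormander inequality; compare \cite{Ni}.

\begin{lem}\label{KM}
Put $\ol Z_k=\ol L_k+(\ol L_k\phi)$. For $v$ supported in a fixed compact subset of the chart,
\begin{equation}\label{km}
\tfrac12\sum\norm{\ol Z_kv_j}^2+{\rm Re}\sum(\phi_{jk}v_j|v_k)+\tfrac12c(\Lambda^{1/2}v,\Lambda^{1/2}v)\le C\cE_\phi(v),
\end{equation}
with $C$ independent of $\phi$. If $\phi=\frac N2|F-p|^2$ with $p\in\mathbb C^d$ and $N\geq1$, then
\begin{equation}\label{gauss}
N\norm v^2\le C\cE_\phi(v)+C_{N,p}\norm v^2_{-1/2},\qquad v\in\Omega^{0,1}(X),
\end{equation}
with $C$ independent of $N$ and $p$.
\end{lem}

\begin{proof}
Put $Z_j=L_j-(L_j\phi)$. Up to terms of order zero that do not depend on $\phi$, we have $\dph v=\sum\ol Z_kv_j\,e_k\wedge e_j$, $\dph^*v=-\sum Z_jv_j$ and $\ol Z_k^*=-Z_k$. Moreover
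\[
[Z_j,\ol Z_k]=-ic_{jk}R+\phi_{jk}+\sum_l\big(a^l_{jk}Z_l+b^l_{jk}\ol Z_l\big).
\]
Integration by parts gives
\[
\sum_{j<k}\norm{\ol Z_kv_j-\ol Z_jv_k}^2+\Big\Vert\sum Z_jv_j\Big\Vert^2=\sum\norm{\ol Z_kv_j}^2+{\rm Re}\sum\big((-ic_{jk}R+\phi_{jk})v_j\big|v_k\big)+{\rm err},
\]
where $|{\rm err}|\le C\norm v(\norm v+\sum\norm{\ol Z_kv_j})$. The matrix $(c_{jk})(\xi(R)-|\xi|/2)+M|\sigma^0_\Gamma|^2I$ is nonnegative for large $M$. The sharp G\aa rding inequality now gives \eqref{km}.

For $\phi=\frac N2|F-p|^2$, the equation $\db F=0$ gives $\phi_{jk}=N\,L_jF\cdot\ol{L_kF}+gc_{jk}$, where $g$ is a real function depending on $N$ and $p$. The matrix $(L_jF\cdot\ol{L_kF})$ is positive definite. By the Cauchy--Schwarz inequality for $c$, for every $M$ we have
\[
Mc(v,v)\le M|c(\Lambda^{1/2}v,\Lambda^{-1/2}v)|+C_M\norm v^2_{-1/2}\le\tfrac12c(\Lambda^{1/2}v,\Lambda^{1/2}v)+C'_M\norm v_{-1/2}^2.
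\]
Taking $M=\sup|g|$ proves \eqref{gauss} in any frame patch. A partition of unity completes the proof, since $[\dph,\chi]$ does not depend on $\phi$.
\end{proof}

\subsection{An estimate without rate}\label{s42}

In this subsection and the next we assume (v), with $\chi=1$ on $\BB_{r_0}$. The hypothesis is used only through the following lemma.

\begin{lem}\label{dual}
Let $v\in\Omega^{0,1}_c(\BB_{r_0})$ and let $f$ be one of the $f_l$. Put $u=\langle v|\db f\rangle$ and $\tilde u=e^{-\phi}u$. There is a $(0,1)$ form $w$, the image of $\tilde u$ under a bounded linear operator, such that
\[
\dph w=0,\qquad\norm{\dph^*w}\le\norm{\tilde u},\qquad\norm w\le C\norm{\tilde u},
\]
and
\begin{equation}\label{small}
\norm{\tilde u-\dph^*w}^2\le C\,\norm{\db^*(e^{-2\phi}v)}\,\norm{e^{-2\phi}u}_{-\eps}.
\end{equation}
The constant $C$ depends on $\phi$ only through $\sup|\phi|$.
\end{lem}

\begin{proof}
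By (v), $\norm{(I-S)fSu}^2=((T_{f^2}-T_f^2)u|u)\le C\norm u^2_{-\eps}$. Since $\db Su=0$ and $S\db^*=0$,
\[
\norm{Su}^2=(v|\db(fSu))=(\db^*v|(I-S)fSu)\le C\norm{\db^*v}\norm u_{-\eps}.
\]
Let $S_\phi$ be the orthogonal projection onto the functions in $\ker\dph=e^{-\phi}\ker\db$. Then $\norm{S_\phi\tilde u}\le C\norm{S(e^{-2\phi}u)}$, and we bound this by applying the last inequality to $e^{-2\phi}v$. Since $\db$ has closed range on functions, so does $\dph$. Let $w$ be the solution of $\dph^*w=(I-S_\phi)\tilde u$ that lies in the range of $\dph$.
\end{proof}

For $0<r\le r_0$, $\kappa>0$ and $\lambda\geq1$, let $I(r,\kappa,\lambda)$ be the statement
\[
\norm v^2\le\kappa^2\cE(v)+\lambda^2\norm v^2_{-1}\qquad\text{for all }v\in\Omega^{0,1}_c(\BB_r).
\]

\begin{lem}\label{base}
For every $\kappa>0$, the statement $I(r_0,\kappa,\lambda)$ holds for all large $\lambda$.
\end{lem}

\begin{proof}
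Otherwise there is a sequence of forms $v\in\Omega^{0,1}_c(\BB_{r_0})$, whose index we omit, with $\norm v=1$, $\cE(v)\le C$ and $\norm v_{-1}\to0$. The forms $\db f_l$ span $T^{*0,1}X$. So for some $f=f_l$, along a subsequence, $u=\langle v|\db f\rangle$ stays bounded away from $0$ in $L^2$. By \eqref{km} with $\phi=0$, $\db u$ is bounded in $L^2$. We may assume that the measures $|u|^2dV$ and $|\db u|^2dV$ converge weakly, to $m_0\neq0$ and $m_1$.

Fix $\phi=\frac N2|F-p|^2$, and take $w$ from Lemma~\ref{dual}. Then $w\to0$ weakly, and $\tilde u-\dph^*w\to0$ in $L^2$. Let $\Psi\in\Lcl0$ be scalar and microlocally equal to $I$ near $\Sigma^-$, with microsupport disjoint from that of $\Gamma$. The sequence $w$ is bounded in $H^1$ microlocally off $\Sigma$, and $\tilde u$ is bounded in $H^{1/2}$ microlocally off $\Sigma^-$. By Rellich's lemma,
\[
[\dph,\Psi]w,\qquad[\dph^*,\Psi]w,\qquad\Gamma\Psi w,\qquad(I-\Psi^*)\tilde u
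\]
all tend to $0$ in $L^2$. For large $N$, \eqref{gauss} gives $N\norm{\Psi w}^2\le C\norm{\tilde u}^2+o(1)$, with $C$ independent of $N$ and $p$. Therefore
\[
\norm{\tilde u}^2=(\tilde u|\Psi\dph^*w)+o(1)=(\dph\tilde u|\Psi w)+o(1)\le CN^{-1/2}\norm{\dph\tilde u}\norm{\tilde u}+o(1).
\]
Since $\dph\tilde u=e^{-\phi}\db u$, passing to the limit gives
\[
\int e^{-N|F-p|^2}dm_0\le\frac CN\int e^{-N|F-p|^2}dm_1.
\]
Integrating over $p\in\mathbb C^d$, we get $m_0(X)\le Cm_1(X)/N$ for all large $N$. This contradicts $m_0\ne0$.
\end{proof}

\subsection{Induction on scales}\label{s43}

\begin{lem}\label{step}
There is $\kappa_0>0$ with the following property. If $\kappa\le\kappa_0$, $\kappa\lambda^\eps\geq1/\kappa_0$ and $\sqrt\kappa<r\le r_0$, then $I(r,\kappa,\lambda)$ implies $I(r-\sqrt\kappa,\kappa/20,20\lambda)$.
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence $(r,\kappa,\lambda,v^0)$, with $\kappa\to0$ and $\kappa\lambda^\eps\to\infty$, such that $I(r,\kappa,\lambda)$ holds and
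\[
v^0\in\Omega_c^{0,1}(\BB_{r-\sqrt\kappa}),\qquad\norm{v^0}=1,\qquad\cE(v^0)\le400\kappa^{-2},\qquad\norm{v^0}_{-1}\le(20\lambda)^{-1}.
\]
Since $\eps\le\frac12$, we have $\kappa^2\lambda\to\infty$. We call a sequence of forms or kernels \emph{negligible} if it is $O(\lambda^{-\infty})$ in every $\cC^k$ norm.

\smallskip\noindent\emph{Step 1: cut-offs in frequency.}
Choose smooth functions $\theta_0\prec\cdots\prec\theta_4$ on $\mathbb R^{2n+1}$, with values in $[0,1]$, zero for $|\xi|\le2$ and homogeneous of degree $0$ for $|\xi|\geq9$. As $r_0$ is small, we can arrange two further properties. First, for $|\xi|\geq9$ we have $\theta_0=1$ in a conic neighborhood of the directions $-\omega_0(x)$, $x\in\ol\BB_{3r_0}$. Second, the cone generated by $\supp\theta_4$ misses the microsupport of $\Gamma$ over $\ol\BB_{3r_0}$.

Put $\Theta_k=\chi_*\theta_k(D_x/\lambda)\chi_*$, where $\chi_*\in\cC_c^\infty(\BB_{3r_0},[0,1])$ equals $1$ on $\BB_{2r_0}$. These operators are bounded in $L^0_{1,0}$. The inverse Fourier transform of $\theta_k$, multiplied by $|x|$, is integrable. So Schur's test gives, for functions $b$,
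\begin{equation}\label{schur}
\norm{[b,\Theta_k]}\le C\lambda^{-1}\sup|\nabla b|.
\end{equation}
Call a differential operator $b$ supported in $\BB_{r_0}$ \emph{admissible} if the derivatives $\partial^\alpha$ of its coefficients are $O(\lambda^{C+|\alpha|/2})$. On the support of the symbol of $\Theta_k$ we have $|\xi|\geq\lambda$. So for every $M$, the operators $\lambda^Mb\Theta_k$ are bounded in some class $L^m_{1,1/2}$. The symbolic calculus shows that $(I-\Theta_{k+1})b\Theta_k$, $\Gamma b\Theta_k$ and their adjoints are negligible. The kernel of $\Theta_k$ is negligible in the region $|x-y|\geq\kappa$.

\smallskip\noindent\emph{Step 2: localization.}
The part of $v^0$ with frequencies $|\xi|\le9\lambda$ has norm at most $10\lambda\norm{v^0}_{-1}\le\frac12$. The rest of $(1-\theta_0(D_x/\lambda))v^0$ has norm at most $C\lambda^{-1/2}\cE(v^0)^{1/2}=o(1)$. Hence $\norm{\Theta_0v^0}\geq\frac12-o(1)$.

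Let $\sum\psi_i^2=1$ be a lattice partition of unity at scale $\kappa$, with $\psi_i$ supported in a ball of radius $\kappa$. Put $v^i=\psi_i\Theta_0v^0$. We keep only the $O(\kappa^{-2n-1})$ indices whose balls have centers within $2\kappa$ of $\supp v^0$, since the others contribute negligibly. Then $\sum\norm{v^i}^2\geq\frac15$ and $\sum\cE(v^i)\le C\kappa^{-2}$. So for some $i$,
\[
\kappa^2\cE(v^i)+\kappa^{2n+1}\le C\norm{v^i}^2.
\]
Put $v=v^i/\norm{v^i}$, and let $x_*$ be the center of its ball. Then $\cE(v)\le C\kappa^{-2}$, and $(I-\Theta_1)bv$ is negligible for every admissible $b$.

Pass to a subsequence along which $x_*$ converges. Choose a real linear map $z:\mathbb R^{2n+1}\to\mathbb C^n$ with $L_jz_k=\delta_{jk}$ and $\ol L_jz_k=0$ at the limit point. Put $\zeta=z(x-x_*)/\kappa$. As in Lemma~\ref{base}, we may assume that, for some $f=f_l$, the function $u=\langle v|\db f\rangle$ stays bounded away from $0$ in $L^2$. By \eqref{km}, $\kappa\norm{\db u}\le C$. The images under $\zeta$ of the measures $|u|^2dV$ and $\kappa^2|\db u|^2dV$ are supported in a fixed ball of $\mathbb C^n$. We may assume that they converge weakly, to $m_0\ne0$ and $m_1$.

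\smallskip\noindent\emph{Step 3: a bounded weight.}
Fix $p\in\mathbb C^n$ and $N\geq n+3$. Let $\beta\in\cC_c^\infty(\mathbb C^n)$ equal $1$ on the unit ball. For a large constant $M$, to be chosen, put
\[
\phi_0(\zeta)=\tfrac N2\,\beta(\zeta/M)\log(1+|\zeta-p|^2),\qquad\phi=\chi_*\,\phi_0(\zeta).
\]
Then $\phi$ is uniformly bounded along the sequence. Let $h(\zeta)$ be the least eigenvalue of the matrix $(2\partial_{\zeta_j}\partial_{\ol\zeta_k}\phi_0)$. For $|\zeta|\le M$ we have $h=N(1+|\zeta-p|^2)^{-2}$.

Take $w$ from Lemma~\ref{dual}. By Step 2, $\norm{e^{-2\phi}u}_{-\eps}\le C\lambda^{-\eps}$, so \eqref{small} gives
\begin{equation}\label{approx}
\norm{\tilde u-\dph^*w}^2\le C\kappa^{-1}\lambda^{-\eps}\to0.
\end{equation}
Choose cut-offs $\chi_1\prec\cdots\prec\chi_4$ at scale $\sqrt\kappa$, with values in $[0,1]$, equal to $1$ where $|x-x_*|\le\sqrt\kappa/4$, and supported where $|x-x_*|<\sqrt\kappa/2$. Their supports lie in $\BB_r$. Put $Y_k=\chi_k\Theta_k$, and let $y=Y_kw$ with $1\le k\le3$.

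On the support of $y$ we have $\kappa^2\phi_{jl}=2\partial_{\zeta_j}\partial_{\ol\zeta_l}\phi_0+o(1)$ uniformly. So \eqref{km} gives
\begin{equation}\label{e1}
\int(h(\zeta)-o(1))|y|^2\le C_1\kappa^2\cE_\phi(y).
\end{equation}
Next, $(I-\Theta_4)y$ is negligible, so $\lambda\norm y_{-1}\le\frac12\norm y+O(\lambda^{-\infty})$. Also $\dph-\db$ is of order zero and bounded pointwise by $C\kappa^{-1}|\nabla\phi_0(\zeta)|$ on $\supp y$. Thus $I(r,\kappa,\lambda)$ gives
\begin{equation}\label{e2}
\int\big(1-C_1|\nabla\phi_0(\zeta)|^2\big)|y|^2\le C_1\kappa^2\cE_\phi(y)+O(\lambda^{-\infty}).
\end{equation}
In both inequalities $C_1$ is independent of $N$, $p$ and $M$.

We claim that, for a suitable $\eta\in(0,1]$ and all large $M$, the function $V=h+\eta(1-C_1|\nabla\phi_0|^2)$ satisfies
\[
V\geq\eta/2\ \text{ on }\mathbb C^n,\qquad V\geq h/2\ \text{ for }|\zeta|\le M.
\]
Indeed, the gradient of $\log(1+|\zeta-p|^2)$ tends to $0$ at infinity. So within $|\zeta|\le M$, the inequality $C_1|\nabla\phi_0|^2>\frac12$ holds only in a compact set independent of $M$. Choose $\eta$ so that $\eta C_1|\nabla\phi_0|^2\le h/2$ on that set. Then $V\geq(h+\eta)/2$ for $|\zeta|\le M$. For $|\zeta|\geq M$, the first and second derivatives of $\phi_0$ are $O(M^{-1}\log M)$. This proves the claim.

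Fix such an $M$, so large that $|\zeta|\le M$ on $\supp u$. Adding $\eta$ times \eqref{e2} to \eqref{e1}, we find that, far along the sequence,
\begin{equation}\label{coer}
\int V(\zeta)|Y_kw|^2\le3C_1\kappa^2\cE_\phi(Y_kw)+O(\lambda^{-\infty}),\qquad k=1,2,3.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
The commutators $[\dph,Y_k]$ and $[\dph^*,Y_k]$ have norm $O(\kappa^{-1/2})$. This size comes from the derivative of $\chi_k$; by \eqref{schur}, the weight contributes only $O(\kappa^{-2}\lambda^{-1})$. By Step 1, these commutators and $Y_k$ itself change by a negligible operator when composed on the right with $Y_{k+1}$. Also $\Gamma Y_k$ is negligible and $\norm{Y_k}\le1$. Hence
\[
\cE_\phi(Y_kw)^{1/2}\le\norm{\tilde u}+C\kappa^{-1/2}\norm{Y_{k+1}w}+O(\lambda^{-\infty}).
\]
Together with \eqref{coer}, this gives $\norm{Y_kw}\le C\kappa+C\kappa^{1/2}\norm{Y_{k+1}w}$. Starting from $\norm{Y_4w}\le C$, we obtain in turn
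\[
\norm{Y_3w}\le C\kappa^{1/2},\qquad\norm{Y_2w}\le C\kappa,\qquad\cE_\phi(Y_1w)^{1/2}\le\norm{\tilde u}+o(1).
\]
By Step 2, $(I-Y_1^*)\dph\tilde u$ is negligible. Using \eqref{approx} and then \eqref{coer}, we get
\[
\norm{\tilde u}^2=(\dph\tilde u|Y_1w)+o(1)\le\Big(3C_1\int V^{-1}e^{-2\phi}\kappa^2|\db u|^2\Big)^{1/2}\norm{\tilde u}+o(1).
\]
In the limit,
\[
\int(1+|\zeta-p|^2)^{-N}dm_0\le\frac{6C_1}N\int(1+|\zeta-p|^2)^{2-N}dm_1.
\]
This holds for every $p\in\mathbb C^n$, and we integrate it over $p$. The ratio of $\int(1+|p|^2)^{2-N}dp$ to $\int(1+|p|^2)^{-N}dp$ tends to $1$ as $N\to\infty$. Hence $m_0=0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem~\ref{t3} and Corollary~\ref{cor}}\label{s44}

\begin{proof}[Proof of Theorem~\ref{t3}]
(i)$\Rightarrow$(ii). We must prove $(E^0_\eps)$ at $\omega_0(x_0)$. Let $A\in\Lcl0$ be elliptic there, with small microsupport and with kernel supported in the chart. For a smooth function $g$, put $g_1=Ag$. The symbol of $-iR$ is negative on the microsupport of $A$. So integration by parts and the sharp G\aa rding inequality give
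\[
\norm{L_jg_1}^2\le2\norm{\ol L_jg_1}^2+{\rm Re}(-ic_{jj}Rg_1|g_1)+C\norm g^2\le C(\norm{\db g}^2+\norm g^2).
\]
The form $\ol g_1e_1$ is microlocalized near $-\omega_0(x_0)$. Applying (i) to it gives $\norm{g_1}_\eps\le C(\norm{\db g}+\norm g)$.

Theorem~\ref{t1} shows that (ii) implies (iii) and (iv). Taking $\tau(t)=t^2$ and $P=f_l$ shows that (iv) implies (v). If (iii) holds, take $\tau(t)=t$, $N=1$ and $P=f_l$. This gives $A_1=-(I-S)f_lS\in\cB_\eps$. Then $T_{f_l^2}-T_{f_l}^2=A_1^*A_1\in\cB_{2\eps}$, which implies (v).

(v)$\Rightarrow$(i). Put $\kappa_j=20^{-(j-1)\eps}\kappa_1$ and $\lambda_j=20^{j-1}\lambda_1$. Choose $\kappa_1\le\kappa_0$ so small that $\sum\sqrt{\kappa_j}\le r_0/2$. By Lemma~\ref{base}, we can choose $\lambda_1$ so that $I(r_0,\kappa_1,\lambda_1)$ holds and $\kappa_1\lambda_1^\eps\geq1/\kappa_0$. The product $\kappa_j\lambda_j^\eps$ does not depend on $j$, and $\kappa_{j+1}\geq\kappa_j/20$. So Lemma~\ref{step} applies repeatedly, and $I(r_0/2,C\lambda_j^{-\eps},\lambda_j)$ holds for all $j$.

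Let $\chi\prec\chi'$ in $\cC_c^\infty(\BB_{r_0/2})$, with $\chi(x_0)\ne0$. Let $\Delta_k$ be Littlewood--Paley operators with frequencies in $2^{k-1}\le|\xi|\le2^{k+1}$, and let $v\in\Omega^{0,1}(X)$. For large $k$, choose $j$ with $2^k/2000\le\lambda_j\le2^k/100$, and apply the last estimate to $\chi'\Delta_k\chi v$. The $H^{-1}$ term is absorbed, and we get
\[
2^{2k\eps}\norm{\Delta_k\chi v}^2\le C\cE(\chi'\Delta_k\chi v)+C2^{-k}\norm v^2.
\]
The finite sums $\sum\pm\chi'\Delta_k\chi$ are scalar and bounded in $L^0_{1,0}$. Averaging over the signs gives $\sum_k\cE(\chi'\Delta_k\chi v)\le C\cE(v)$. Hence $\norm{\chi v}_\eps^2\le C\cE(v)$. Replacing $v$ by $\Psi v$, with $\Psi$ as in the proof of Lemma~\ref{base}, removes the term containing $\Gamma$ and proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $n\geq2$, the microlocal boundary estimate (i) is equivalent to the $\ol\partial$-Neumann estimate of the same order on $(0,1)$ forms at $x_0$. This is due to Kohn and Khanh \cite{K02,Kh}.

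For $n=1$, \eqref{km} and complex conjugation show that (i) is equivalent to the subelliptic estimate of order $\eps$ at $x_0$ for the vector fields ${\rm Re}\,L_1$ and ${\rm Im}\,L_1$. That estimate holds exactly when the type of $x_0$ is at most $1/\eps$ \cite{RS,FP}. The same is true of the $\ol\partial$-Neumann estimate \cite[Theorem 3.1]{CD2}.

Finally, Catlin \cite{C1,C2} proved that the $\ol\partial$-Neumann estimate holds for some $\eps>0$ if and only if $x_0$ has finite type. It holds for $\eps=\frac12$ if and only if $x_0$ is strictly pseudoconvex (see \cite{CD2}).
\end{proof}

\end{document}
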